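\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\pwf}{\mathcal P(\omega)/\mathrm{Fin}}
\newcommand{\ch}{\ensuremath{\mathsf{CH}}}
\newcommand{\zfc}{\ensuremath{\mathsf{ZFC}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Triv}{Triv}

\begin{document}

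\title[Is $\Out(\Q)$ simple?]{Is the outer automorphism group\\ of the Calkin algebra simple?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Q$ denote the Calkin algebra. We show that under the Continuum Hypothesis the group $\Out(\Q)$ is neither simple nor perfect: every divisible abelian group of cardinality at most $2^{\cc}$ is a quotient of it. The quotient maps come from a phase invariant, which is defined in $\mathsf{ZFC}$ for every automorphism of $\Q$.

It follows that, under the same hypothesis, $\Out(\Q)$ has $2^{2^{\cc}}$ normal subgroups and has elements that are not conjugate to their inverses. We also show in $\mathsf{ZFC}$ that if $\pwf$ has a nontrivial automorphism, then some conjugate of the shift is nontrivial. This answers one half of a question of Brian.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Calkin algebra} $\Q=\B(H)/\K(H)$ is the quotient of the bounded operators on a separable, infinite-dimensional Hilbert space by the compact ones. An automorphism of $\Q$ is \emph{inner} if it has the form $\Ad v\colon a\mapsto vav^*$ for a unitary $v\in\Q$. It is \emph{locally inner} if it agrees with an inner automorphism on each separable subalgebra. The \emph{outer automorphism group} $\Out(\Q)$ is the quotient of $\Aut(\Q)$ by the inner automorphisms. We write \ch\ for the Continuum Hypothesis.

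\begin{maintheorem}
\ch\ implies that every divisible abelian group of cardinality at most $2^{\cc}$ is a quotient of $\Out(\Q)$.
\end{maintheorem}

The question in the title comes from the commutative counterpart of $\Q$, the Boolean algebra $\pwf$. Van Douwen \cite{vD} observed that the trivial automorphisms of $\pwf$ carry an integer index, and that the shift $\sigma$ has nonzero index. So if all automorphisms are trivial, then $\Aut(\pwf)$ is not simple and $\sigma$ is not conjugate to $\sigma^{-1}$. Both conclusions are reversed by \ch. The group becomes simple (see \cite{Fu}), and Brian \cite{Br} proved that $\sigma$ becomes conjugate to $\sigma^{-1}$. The Main Theorem says that \ch\ has the opposite effect on the Calkin algebra: the automorphisms it creates bring a large supply of new abelian invariants with them.

The closest earlier results are the following.
\begin{itemize}
\item[$\circ$] Brown, Douglas and Fillmore \cite{BDF} asked whether $\Q$ has outer automorphisms. Phillips and Weaver \cite{PW} constructed $2^{\cc}$ of them from \ch, and Farah \cite{F1} proved that the Open Coloring Axiom implies there are none.
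\vspace{1mm}
\item[$\circ$] Farah \cite{F1} also built outer automorphisms from coherent families of diagonal unitaries, and Coskey and Farah \cite{CF} described this construction by a derived limit. This gives homomorphisms from abelian groups \emph{into} $\Out(\Q)$. We need homomorphisms \emph{out of} it, and these must be defined on all automorphisms, however they arise.
\vspace{1mm}
\item[$\circ$] Farah \cite{F3} recently proved in \zfc\ that every automorphism of $\Q$ preserves the Fredholm index, and is implemented by a unitary on each separable nuclear subalgebra.
\end{itemize}

The main open problem in this area is Higson's question, recorded in \cite{F3}, of whether every automorphism of $\Q$ is locally inner. The present paper falls short of answering it. The invariant below is defined for all automorphisms, but the automorphisms that we construct to make it nontrivial are locally inner.

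\vspace{2mm}

The idea of the proof is as follows. Cut $H$ into finite-dimensional blocks, and label them by inequivalent irreducible representations of a group with property (T). After composition with an inner automorphism, any automorphism of $\Q$ fixes each block, up to an error that is small in the normalized Hilbert--Schmidt norm. It can still multiply an operator that carries one block onto another by a scalar. These scalars form our invariant.

Such blocks were used by Wassermann \cite{Wa}, and in the study of $\Q$ by Farah \cite{F2,F3}. We also take from \cite{F3} the observation that an automorphism of $\Q$ must fix the class of the trivial extension. Building automorphisms along a tree and then counting them is the method of \cite{PW,F1}.

Section~\ref{sec:blocks} sets up the blocks and states the key lemma, which we call the Phase Lemma. Section~\ref{sec:tree} deduces the Main Theorem from it, and is the only part of the proof that uses \ch. Sections~\ref{sec:frames} and~\ref{sec:complete} prove the lemma. Section~\ref{sec:cor} collects some consequences and then returns to $\pwf$, to address the question that closes \cite{Br}.

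\section{Blocks and phases}\label{sec:blocks}

We write $\dot a$ for the image in $\Q$ of $a\in\B(H)$. Given $\alpha\in\Aut(\Q)$, an \emph{$\alpha$-pair} is a pair $(a,a')$ of operators with $\alpha(\dot a)=\dot a'$. For operators $T,T'$ from $\CC^d$ into a Hilbert space, put
$$\langle T,T'\rangle=\tfrac1d\Tr(T'^*T)\qquad\text{and}\qquad \|T\|_2=\langle T,T\rangle^{1/2}.$$

Let $\Gamma=\mathrm{SL}_3(\Z)$, with a finite generating set $S$. Since $\Gamma$ has property (T), there is a constant $C$ such that, in any unitary representation of $\Gamma$, every vector $\xi$ lies within $C\max_{g\in S}\|g\xi-\xi\|$ of an invariant vector; see \cite[Theorem 4.2.5 and Proposition 1.1.9]{BHV}.

\begin{lemma}\label{lem:reps}
For each prime $p\geq5$, the group $\Gamma$ has $p-2$ pairwise inequivalent irreducible unitary representations of dimension $p^2+p+1$.
\end{lemma}
\begin{proof}
The group $\Gamma$ acts on $X=\FF_p^3\setminus\{0\}$ through its quotient $\mathrm{SL}_3(\FF_p)$. There are $p$ orbits on $X\times X$: the linearly independent pairs, and, for each $\lambda\in\FF_p^\times$, the pairs $(v,\lambda v)$. So the commutant of $\Gamma$ on $\ell^2(X)$ has dimension $p$.

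The scalars $\FF_p^\times$ split $\ell^2(X)$ into $p-1$ invariant eigenspaces of dimension $p^2+p+1$. The eigenspace of the trivial character splits further, into the constants and their complement. This gives $p$ mutually orthogonal, nonzero, invariant subspaces, whose projections must therefore span the commutant. Hence these subspaces are irreducible and pairwise inequivalent. Take the ones belonging to nontrivial characters.
\end{proof}

Index these representations by a set $I_p$, and let $I$ be the disjoint union of the $I_p$. For $i\in I_p$, we regard the representation $\pi_i$ as acting on $\CC^{d_i}$, where $d_i=p^2+p+1$. From now on
$$H=\bigoplus_{i\in I}\CC^{d_i},\qquad \rho=\bigoplus_{i\in I}\pi_i,$$
and $J_i\colon\CC^{d_i}\to H$ is the inclusion of the $i^{\mathrm{th}}$ block. Limits over $I$ are taken along the cofinite filter. Note that $\|kJ_i\|\to0$ for every compact $k$.

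For families of operators with domains $\CC^{d_i}$, we write $T_i\approx T_i'$ to mean $\|T_i-T_i'\|_2\to0$. This relation is preserved by multiplication on either side by uniformly bounded families. It also implies $T_i^*R_i\approx T_i'^*R_i$ whenever the operators $R_i$, with domains $\CC^{d_i}$, are uniformly bounded.

For $\xi\in\ell^2$, let $J_i\otimes\xi$ denote the operator $\eta\mapsto J_i\eta\otimes\xi$.

\begin{lemma}\label{lem:T}
For every $i\in I$ and $T\colon\CC^{d_i}\to H\otimes\ell^2$, there is $\xi\in\ell^2$ with
$$\|T-J_i\otimes\xi\|_2\,\leq\, C\max_{g\in S}\|(\rho(g)\otimes1)T-T\pi_i(g)\|_2 .$$
\end{lemma}
\begin{proof}
Apply property (T) to the representation $T\mapsto(\rho(g)\otimes1)T\pi_i(g)^*$. By Schur's Lemma its invariant vectors are the operators $J_i\otimes\xi$.
\end{proof}

\begin{definition}
An automorphism $\beta$ of $\Q$ is \emph{normalized} if, for every $g\in S$ and every $\beta$-pair $(\rho(g),r)$, we have $rJ_i\approx J_i\pi_i(g)$. The set of normalized automorphisms is denoted by $\N$.
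\end{definition}

For example, an automorphism that fixes the image of $\rho(S)$ in $\Q$ pointwise is normalized.

Let $\Sigma$ be the set of permutations of $I$ that map each $I_p$ onto itself. For $f\in\Sigma$, let $U_f$ be the unitary with $U_fJ_i=J_{f(i)}$ for all $i$. Let $\Lambda$ be the abelian group $\TT^I$ modulo the families that tend to $1$. For $\lambda\in\TT^I$, define $\partial\lambda\in\Lambda^\Sigma$ by
$$(\partial\lambda)_f=\big(\lambda_{f(i)}\overline{\lambda_i}\big)_{i\in I}.$$
The elements $\partial\lambda$ form a subgroup $\Delta$ of $\Lambda^\Sigma$, and $|\Delta|\leq\cc$.

\begin{lemma}[Phase Lemma]\label{lem:phase}
The following hold in \zfc.
\begin{enumerate}
\item $\N$ is a subgroup of $\Aut(\Q)$, and every automorphism is the composition of an inner automorphism with a member of $\N$.
\item For $\beta\in\N$ and $f\in\Sigma$, there is a unique $c_f(\beta)\in\Lambda$, represented by $(c_i)_{i\in I}$ say, such that $wJ_i\approx c_iJ_{f(i)}$ for every $\beta$-pair $(U_f,w)$. The map $\beta\mapsto c(\beta)=(c_f(\beta))_{f\in\Sigma}$ is a homomorphism $\N\to\Lambda^\Sigma$.
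\item If $\dot v$ is a unitary and $\Ad\dot v\in\N$, then there is $\lambda\in\TT^I$ with $vJ_i\approx\lambda_iJ_i$, and $c(\Ad\dot v)=\partial\lambda$.
\end{enumerate}
\end{lemma}

By (1), $\Out(\Q)$ is the quotient of $\N$ by its inner members. So by (2) and (3), $c$ induces a homomorphism
$$\Theta\colon\Out(\Q)\to\Lambda^\Sigma/\Delta$$
into an abelian group. We call $\Theta$ the \emph{phase invariant}.

\section{The Phase Lemma, part 1: a tree of automorphisms}\label{sec:tree}

In this section we assume the Phase Lemma and prove the Main Theorem, by showing that under \ch\ the range of $\Theta$ is large. We use a recursion of length $\omega_1$. The following definition isolates the property that carries it through limit stages.

\begin{definition}
Let $F$ be a countable set of unitaries on $H$. We denote by $G(F)$ the set of unitaries $w$ on $H$ such that
\begin{itemize}
\item[$\circ$] $[w,a]$ is compact for every $a\in F$, and
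\item[$\circ$] for every finite $E\subseteq F$, finite-rank projection $P$, and $\varepsilon>0$, there is a unitary $\tilde w$ such that $w-\tilde w$ is compact, $\|(\tilde w-1)P\|<\varepsilon$, and $\|[\tilde w,a]\|<\varepsilon$ for all $a\in E$.
\end{itemize}
\end{definition}

It is immediate that $G(F)$ is a group, that it contains every unitary compact perturbation of each of its members, and that it shrinks as $F$ grows. Fix an orthonormal basis $(\xi_j)_{j\in\omega}$ of $H$.

\begin{lemma}\label{lem:limit}
Let $F_0\subseteq F_1\subseteq\cdots$ be countable sets of unitaries, and let $u_0,u_1,\dots$ be unitaries with $u_m^*u_{m+1}\in G(F_m)$ for all $m$. Then there is a unitary $u$ with $u_m^*u\in G(F_m)$ for all $m$.
\end{lemma}
\begin{proof}
Choose increasing finite sets $E_m\subseteq F_m$ with $\bigcup_mE_m=\bigcup_mF_m$. We choose unitaries $w_m$ by recursion, writing $W_m=w_0\cdots w_{m-1}$ and $W_0=1$. Let $P_m$ be the projection onto the span of the vectors $\xi_j$ and $W_m^*\xi_j$ for $j\leq m$. Let $w_m$ be a unitary compact perturbation of $u_m^*u_{m+1}$ with
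$$\|(w_m-1)P_m\|<2^{-m}\qquad\text{and}\qquad\|[w_m,a]\|<2^{-m}\ \text{ for }a\in E_m.$$
For $j\leq m$, both $(W_{m+1}-W_m)\xi_j$ and $(W_{m+1}^*-W_m^*)\xi_j$ have norm less than $2^{-m}$. Hence $W_m$ and $W_m^*$ converge strongly, and the limit $W$ of the $W_m$ is unitary.

Put $R_m=W_m^*W$. Then $R_m\to1$ strongly. Also $R_m$ is the strong limit of $w_m\cdots w_l$ as $l\to\infty$, so $\|[R_m,a]\|\leq2^{1-m}$ for $a\in E_m$. For $l>m$ we have
$$R_m=(w_m\cdots w_{l-1})R_l,$$
and the first factor belongs to $G(F_m)$. Letting $l\to\infty$, we see that for $a\in F_m$ the commutator $[R_m,a]$ is a norm limit of compact operators. Given a finite $E\subseteq F_m$, $P$, and $\varepsilon$, take $l$ so large that $\|(R_l-1)P\|<\varepsilon/2$ and $\|[R_l,a]\|<\varepsilon/2$ for $a\in E$. Then replace the first factor by a perturbation that works for $E$, $P$, and $\varepsilon/2$. This shows $R_m\in G(F_m)$.

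Finally, let $u=u_0W$. Since $u_0W_m-u_m$ is compact, $u_m^*u$ is a compact perturbation of $R_m$.
\end{proof}

For successor stages we need a unitary that commutes, modulo the compacts, with countably many given operators, and yet rotates one block against another. This is possible because a block has an almost invariant neighborhood that is only boundedly larger than itself, while $|I_p|\to\infty$. The cutoffs below are a quantitative form of Arveson's quasicentral approximate units \cite{Ar}. Let $\zeta=e^{\sqrt{-1}}$, which has infinite order in $\TT$.

\begin{lemma}\label{lem:succ}
Let $F$ be a countable set of unitaries. There are $w\in G(F)$, increasing primes $p_m$, and distinct indices $i_m,j_m\in I_{p_m}$ such that
$$\|wJ_{i_m}-\zeta J_{i_m}\|_2\to0\qquad\text{and}\qquad\|wJ_{j_m}-J_{j_m}\|_2\to0.$$
\end{lemma}
\begin{proof}
Let $E_0\subseteq E_1\subseteq\cdots$ be finite sets of unitaries, closed under adjoints, whose union includes $F$. Fix $m$, and put $R=2^m$ and $N_m=(|E_m|+1)^R$. For a finite-dimensional $L\subseteq H$, let $L_r$ be the span of the images of $L$ under the words of length at most $r$ in $E_m$. Let $Q_r$ be the projection onto $L_r$, and put
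$$e_m(L)=\frac1R\sum_{r<R}Q_r.$$
This is a positive contraction that acts as the identity on $L$ and has rank at most $N_m\dim L$. For $a\in E_m$ we have $aQ_ra^*\leq Q_{r+1}$, so $a\,e_m(L)\,a^*\leq e_m(L)+1/R$. The same holds for $a^*$, and therefore $\|[e_m(L),a]\|\leq2^{-m}$.

We now choose finite-rank positive contractions $h_m$, together with $p_m$, $i_m$, and $j_m$, by recursion. Let $P_m$ be the projection onto the span of $\xi_0,\dots,\xi_m$ and the ranges of $h_l$, $J_{i_l}$, and $J_{j_l}$ for $l<m$. Put $e=e_m(P_mH)$. Choose $p_m$ larger than the earlier primes, and so large that
$$\|eJ_i\|<2^{-m}\ \text{ for all }i\in I_{p_m}\qquad\text{and}\qquad\frac{N_m}{p_m-3}<4^{-m}.$$
Pick any $i_m\in I_{p_m}$, let $L$ be the range of $J_{i_m}$, and define
$$h_m=(1-e)\,e_m(L)\,(1-e).$$
Then $h_mP_m=0$ and $\|h_mJ_{i_m}-J_{i_m}\|\leq2^{1-m}$, and $\|[h_m,a]\|\leq3\cdot2^{-m}$ for $a\in E_m$. The rank bound gives $\sum_{j\in I_{p_m}}\|h_mJ_j\|_2^2\leq N_m$. So we can pick $j_m\in I_{p_m}\setminus\{i_m\}$ with $\|h_mJ_{j_m}\|_2<2^{-m}$.

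The $h_m$ have mutually orthogonal ranges, so $h=\sum_mh_m$ is a positive contraction. Let $w=\exp(\sqrt{-1}\,h)$. If $i\in\{i_m,j_m\}$, then $h_lJ_i=0$ for $l>m$, and so
$$\|(h-h_m)J_i\|\leq\|P_mJ_i\|\leq\|eJ_i\|<2^{-m},$$
where $e$ is the operator used at step $m$. Thus $\|(h-1)J_{i_m}\|_2\to0$ and $\|hJ_{j_m}\|_2\to0$. The two limits in the statement follow, because $t\mapsto\exp(\sqrt{-1}\,t)$ is $1$-Lipschitz.

For $a\in F$, the series $[h,a]=\sum_m[h_m,a]$ converges in norm. Hence $[h,a]$ and $[w,a]$ are compact. The unitary $\tilde w=\exp(\sqrt{-1}\sum_{m\geq M}h_m)$ differs from $w$ by a finite-rank operator. It satisfies $(\tilde w-1)P_M=0$, and $\|[\tilde w,a]\|\leq6\cdot2^{-M}$ for $a\in E_M$. As $P_M\to1$ strongly, this shows $w\in G(F)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, assuming the Phase Lemma]
Use \ch\ to list the unitaries on $H$ as $\langle b_\gamma\colon\gamma<\omega_1\rangle$. For each $s\in2^{<\omega_1}$ we construct a countable set $F_s$ of unitaries and a unitary $u_s$ such that
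$$t\subseteq s\quad\Longrightarrow\quad F_t\subseteq F_s\ \text{ and }\ u_t^*u_s\in G(F_t).$$

Begin with $F_\emptyset=\rho(S)$ and $u_\emptyset=1$. If $s$ has limit length, let $F_s=\bigcup_{t\subsetneq s}F_t$, and obtain $u_s$ by applying Lemma~\ref{lem:limit} along a cofinal $\omega$-sequence of initial segments of $s$.

Suppose $s$ has length $\gamma$, and $F_s$ and $u_s$ are given. Apply Lemma~\ref{lem:succ} to
$$F_s'=F_s\cup\{b_\gamma,\ u_s^*b_\gamma u_s\}$$
to obtain $w_s$ and indices $i_m,j_m$. Let $f_s\in\Sigma$ exchange $i_m$ with $j_m$ for every $m$, and fix all other indices. Put
$$F_{s0}=F_{s1}=F_s'\cup\{U_{f_s}\},\qquad u_{s0}=u_s,\qquad u_{s1}=u_sw_s.$$
This finishes the recursion.

Fix $x\in2^{\omega_1}$. If $s\subseteq x$ and $b\in F_s$, then $\Ad\dot u_t(\dot b)=\Ad\dot u_s(\dot b)$ whenever $s\subseteq t\subseteq x$. Every operator is a linear combination of unitaries. So the automorphisms $\Ad\dot u_s$, for $s\subseteq x$, are eventually constant at each point of $\Q$, and their limit $\alpha_x$ is an injective $*$-homomorphism. If $s\subseteq x$ has length $\gamma$, then $\alpha_x$ sends the class of $u_s^*b_\gamma u_s$ to $\dot b_\gamma$, because $w_s\in G(F_s')$. Hence $\alpha_x$ is an automorphism. It is locally inner, since countable subsets of $\omega_1$ are bounded. The maps $\alpha_x$, $\Ad\dot u_s$, and $\Ad\dot w_s$ all fix the image of $\rho(S)$ pointwise, so they are normalized.

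Now suppose $x\neq y$, say $s0\subseteq x$ and $s1\subseteq y$, and write $f=f_s$. The value $c_f(\beta)$ depends only on $\beta(\dot U_f)$. So by part (2) of the Phase Lemma,
$$c_f(\alpha_y)=c_f(\Ad\dot u_s\circ\Ad\dot w_s)=c_f(\Ad\dot u_s)\,c_f(\Ad\dot w_s)=c_f(\alpha_x)\,c_f(\Ad\dot w_s).$$
By part (3) and the choice of $w_s$, the last factor is represented by a family that tends to $\zeta$ along the indices $j_m$. It therefore has infinite order. Thus
\begin{equation}\label{eq:distinct}
c(\alpha_x)^n\neq c(\alpha_y)^n\qquad\text{whenever }x\neq y\text{ and }n\geq1.
\end{equation}

Let $A$ be the quotient of the range of $\Theta$ by its torsion subgroup. If $\alpha_x$ and $\alpha_y$ have the same image in $A$, then $c(\alpha_y)^n=c(\alpha_x)^n\delta$ for some $n\geq1$ and $\delta\in\Delta$. By \eqref{eq:distinct}, $y$ is determined by $x$, $n$, and $\delta$. So the fibers of the resulting map $2^{\omega_1}\to A$ have size at most $\cc=\aleph_1$. Since also $|\Aut(\Q)|\leq2^{\cc}$, it follows that $|A|=2^{\cc}$.

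An uncountable torsion-free abelian group has rank equal to its cardinality. So $A$ has a free abelian subgroup of rank $2^{\cc}$. This subgroup maps onto any given divisible abelian group $D$ with $|D|\leq2^{\cc}$, and the map extends to $A$ because $D$ is divisible. As $A$ is a quotient of $\Out(\Q)$, so is $D$.
\end{proof}

\section{The Phase Lemma, part 2: frames}\label{sec:frames}

We turn to the proof of the Phase Lemma. Throughout this section, $\alpha$ is an arbitrary automorphism of $\Q$. The goal is to find one copy of each block inside the image of $\rho$ under $\alpha$, and to show that there is only one.

We use Voiculescu's theorem \cite{Vo} in the following form. Let $\mathcal E$ be a separable unital C*-algebra. The unital embeddings $\mathcal E\to\Q$, up to conjugacy by unitaries of $\Q$, form an abelian semigroup under direct sum. Any embedding that lifts to a unital $*$-homomorphism $\mathcal E\to\B(H)$ represents a neutral element of this semigroup. Composition with $\alpha$ is an automorphism of the semigroup, so it fixes the neutral element, as noted in \cite[Section 3]{F3}.

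\begin{lemma}\label{lem:dilation}
Given countably many $\alpha$-pairs, there is an isometry $V\colon H\to H\otimes\ell^2$ such that $(a\otimes1)V-Va'$ is compact for each of the given pairs $(a,a')$, and $(k\otimes1)V$ is compact for every compact $k$.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the unital C*-algebra generated by $\K(H)$ and the first entries of the given pairs. Fix a unitary $W\colon H\otimes\ell^2\to H$, and let $\tau(a)$ be the class in $\Q$ of $W(a\otimes1)W^*$. Then $\tau$ is a unital embedding of $\mathcal E$ that lifts. Hence $\alpha\circ\tau=\Ad v\circ\tau$ for some unitary $v\in\Q$.

Fix a unit vector $\eta\in\ell^2$, and let $s\in\Q$ be the class of the isometry $\xi\mapsto W(\xi\otimes\eta)$. Then $s$ is a non-unitary isometry, and $\tau(a)s=s\dot a$ for all $a\in\mathcal E$. Applying $\alpha$ gives
$$\tau(a)\,v^*\alpha(s)=v^*\alpha(s)\,\alpha(\dot a).$$
A non-unitary isometry in $\Q$ lifts to an isometry on $H$. Let $V_0$ be such a lift of $v^*\alpha(s)$, and put $V=W^*V_0$. The assertion about compact $k$ is the case of the $\alpha$-pair $(k,0)$.
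\end{proof}

For each $g\in S$, fix an $\alpha$-pair $(\rho(g),r_g)$.

\begin{definition}
A \emph{frame} for $\alpha$ is a family of operators $T_i\colon\CC^{d_i}\to H$, for $i\in I$, such that
\begin{itemize}
\item[$\circ$] $\|T_i\|_2\to1$,
\item[$\circ$] $kT_i\approx0$ for every compact $k$, and
\item[$\circ$] $r_gT_i\approx T_i\pi_i(g)$ for every $g\in S$.
\end{itemize}
\end{definition}

This does not depend on the choice of the $r_g$. Observe that $\alpha$ is normalized if and only if $(J_i)$ is a frame for $\alpha$.

\begin{lemma}\label{lem:exist}
There is a frame for $\alpha$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:dilation} to $\alpha^{-1}$ and the pairs $(r_g,\rho(g))$, obtaining an isometry $V$. Let $(\eta_m)$ be the standard basis of $\ell^2$, and write $VJ_i=\sum_mT_{i,m}\otimes\eta_m$. Then $\sum_m\|T_{i,m}\|_2^2=1$. Fix an injective, positive, compact operator $k_0$, and for $T\colon\CC^{d_i}\to H$ put
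$$q_i(T)=\|k_0T\|_2^2+\sum_{g\in S}\|r_gT-T\pi_i(g)\|_2^2 .$$
Since $\rho(g)J_i=J_i\pi_i(g)$, we have
$$\varepsilon_i:=\sum_mq_i(T_{i,m})=\|(k_0\otimes1)VJ_i\|_2^2+\sum_{g\in S}\big\|\big((r_g\otimes1)V-V\rho(g)\big)J_i\big\|_2^2 .$$
All the operators applied to $J_i$ on the right are compact, so $\varepsilon_i\to0$. For each $i$ there is an $m$ with $T_{i,m}\neq0$ and $q_i(T_{i,m})\leq\varepsilon_i\|T_{i,m}\|_2^2$. Let $T_i$ be this operator, scaled so that $\|T_i\|_2=1$. Then $q_i(T_i)\to0$. As $\K(H)k_0$ is dense in $\K(H)$, the family $(T_i)$ is a frame.
\end{proof}

\begin{lemma}\label{lem:pin}
\begin{enumerate}
\item If $(T_i)$ is a frame for $\alpha$, then there is a contraction $t\in\B(H)$ with $T_i\approx tJ_i$.
\item Let $t,t'\in\B(H)$ be such that $(tJ_i)$ and $(t'J_i)$ are frames for $\alpha$. Then, for every $\alpha$-pair $(a,a')$,
$$J_i^*t'^*a'tJ_i\,\approx\,\langle tJ_i,t'J_i\rangle\,J_i^*aJ_i .$$
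\end{enumerate}
\end{lemma}
\begin{proof}
Let $V$ be given by Lemma~\ref{lem:dilation} for the pairs $(\rho(g),r_g)$, together with $(a,a')$ in case (2). For any frame $(T_i)$ and any $g\in S$,
$$(\rho(g)\otimes1)VT_i\,\approx\,Vr_gT_i\,\approx\,VT_i\pi_i(g).$$
By Lemma~\ref{lem:T}, there are vectors $\eta_i\in\ell^2$ with $VT_i\approx J_i\otimes\eta_i$. Their norms tend to $1$, so we may take them to be unit vectors.

For (1), the operator $Z=\sum_i(J_i\otimes\eta_i)J_i^*$ is an isometry from $H$ to $H\otimes\ell^2$. Put $t=V^*Z$. Then $T_i=V^*VT_i\approx V^*(J_i\otimes\eta_i)=tJ_i$.

For (2), choose unit vectors with $VtJ_i\approx J_i\otimes\eta_i$ and $Vt'J_i\approx J_i\otimes\eta_i'$. Then
\begin{align*}
J_i^*t'^*a'tJ_i&=(Vt'J_i)^*Va'tJ_i\,\approx\,(Vt'J_i)^*(a\otimes1)VtJ_i\\
&\approx\,(J_i\otimes\eta_i')^*(a\otimes1)(J_i\otimes\eta_i)=\langle\eta_i,\eta_i'\rangle\,J_i^*aJ_i .
\end{align*}
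Moreover $\langle\eta_i,\eta_i'\rangle-\langle tJ_i,t'J_i\rangle\to0$, because $V$ is an isometry.
\end{proof}

We will twice use the following estimate. If $t$ is a contraction, then $(1-|t|)^2\leq(1-t^*t)^2\leq1-t^*t$. Hence
\begin{equation}\label{eq:contraction}
\|tJ_i\|_2\to1\quad\Longrightarrow\quad t^*tJ_i\approx J_i\ \text{ and }\ |t|J_i\approx J_i .
\end{equation}

The next lemma is the reason our invariant is abelian.

\begin{lemma}\label{lem:unique}
If $(T_i)$ and $(T_i')$ are frames for $\alpha$, then $T_i\approx\lambda_iT_i'$ for some $\lambda\in\TT^I$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pin}(1), we may assume that $T_i=tJ_i$ and $T_i'=t'J_i$ for contractions $t$ and $t'$. Put $a'=t't^*$. As $\alpha$ is onto, there is a contraction $a$ such that $(a,a')$ is an $\alpha$-pair. By \eqref{eq:contraction} and Lemma~\ref{lem:pin}(2),
$$1\,\approx\,J_i^*(t'^*t')(t^*t)J_i\,\approx\,\langle T_i,T_i'\rangle\,J_i^*aJ_i .$$
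Since $\|J_i^*aJ_i\|_2\leq1$, this forces $|\langle T_i,T_i'\rangle|\to1$. Both $\|T_i\|_2$ and $\|T_i'\|_2$ tend to $1$, so we may take $\lambda_i$ to be the phase of $\langle T_i,T_i'\rangle$.
\end{proof}

\section{The Phase Lemma, part 3: completing the proof}\label{sec:complete}

It remains to move a frame into standard position and read off the phases.

\begin{lemma}\label{lem:unitary}
If $t$ is a contraction with $\|tJ_i\|_2\to1$, then there is a unitary $u$ on $H$ with $uJ_i\approx tJ_i$.
\end{lemma}
\begin{proof}
Let $t=v|t|$ be the polar decomposition. By \eqref{eq:contraction}, $vJ_i\approx tJ_i$ and $v^*vJ_i\approx J_i$. In particular, $v^*v$ has infinite rank.

We choose orthonormal vectors $\eta_1,\eta_2,\dots$ in the range of $v^*v$, and finite sets $\emptyset=X_0\subseteq X_1\subseteq\cdots\subseteq I$, by recursion. Take $\eta_m$ orthogonal to the earlier vectors and to the blocks indexed by $X_{m-1}$. Then take $X_m$ so large that $\sum_{i\notin X_m}\|J_i^*\eta_m\|^2\leq2^{-m}$. It follows that $\sum_m\|J_i^*\eta_m\|^2\leq2$ for every $i$. So the projection $q$ onto the closed span of the $\eta_m$ satisfies $\|qJ_i\|_2^2\leq2/d_i\to0$.

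The partial isometry $v(1-q)$ has infinite-dimensional kernel and cokernel, so it extends to a unitary $u$. Finally,
$$\|(u-v(1-q))J_i\|_2=\|(1-v^*v+q)J_i\|_2\to0,$$
and hence $uJ_i\approx v(1-q)J_i\approx tJ_i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
We begin with an observation. Suppose $\dot b$ is unitary, and $J_i^*bJ_i\approx b_i$ for unitary matrices $b_i$. Then $\|bJ_i\|_2\to1$ and $\langle bJ_i,J_ib_i\rangle\to1$, and so
\begin{equation}\label{eq:block}
bJ_i\approx J_ib_i .
\end{equation}
It follows that $\beta\in\Aut(\Q)$ is normalized if and only if
\begin{equation}\label{eq:diag}
J_i^*a'J_i\approx J_i^*aJ_i\qquad\text{for every $\beta$-pair }(a,a').
\end{equation}
Indeed, the forward implication is Lemma~\ref{lem:pin}(2) with $t=t'=1$. The reverse implication is \eqref{eq:block}, applied to the $\beta$-pairs $(\rho(g),b)$.

\vspace{1mm}

(1) Condition \eqref{eq:diag} is preserved by compositions and inverses, so $\N$ is a group. Let $\alpha\in\Aut(\Q)$. By Lemmas~\ref{lem:exist}, \ref{lem:pin}(1), and~\ref{lem:unitary}, there is a unitary $u$ such that $(uJ_i)$ is a frame for $\alpha$. Then $(J_i)$ is a frame for $\Ad\dot u^*\circ\alpha$, so this automorphism is normalized.

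\vspace{1mm}

(2) Fix $\beta\in\N$, $f\in\Sigma$, and a $\beta$-pair $(U_f,w)$. For $g\in S$, choose $\beta$-pairs $(\rho(g),r_g)$ and $(U_f^*\rho(g)U_f,\,b_g)$. The operator $U_f^*\rho(g)U_f$ is block diagonal, with $i^{\mathrm{th}}$ block $\pi_{f(i)}(g)$. So $b_gJ_i\approx J_i\pi_{f(i)}(g)$, by \eqref{eq:diag} and \eqref{eq:block}. As $r_gw-wb_g$ is compact,
$$r_gwJ_i\,\approx\,wb_gJ_i\,\approx\,wJ_i\pi_{f(i)}(g).$$
Thus the family $T_j=wJ_{f^{-1}(j)}$ is a frame for $\beta$. So is $(J_j)$, and Lemma~\ref{lem:unique} gives scalars $c_i\in\TT$ with
$$wJ_i\approx c_iJ_{f(i)}.$$
Their class $c_f(\beta)$ in $\Lambda$ is clearly unique, and does not depend on the choice of $w$.

Now let $(a,a')$ be any $\beta$-pair. Then $(U_f^*a,\,w^*a')$ is also a $\beta$-pair, so \eqref{eq:diag} gives
\begin{equation}\label{eq:off}
J_{f(i)}^*a'J_i\,\approx\,c_i\,J_i^*w^*a'J_i\,\approx\,c_i\,J_i^*U_f^*aJ_i=c_i\,J_{f(i)}^*aJ_i .
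\end{equation}
Given $\beta'\in\N$, choose $a$ so that $(U_f,a)$ is a $\beta'$-pair. Then $(U_f,a')$ is a $(\beta\circ\beta')$-pair, and \eqref{eq:off} says that $c_f(\beta\circ\beta')=c_f(\beta)\,c_f(\beta')$.

\vspace{1mm}

(3) The family $(vJ_i)$ is a frame for $\Ad\dot v$, and by hypothesis so is $(J_i)$. By Lemma~\ref{lem:unique}, $vJ_i\approx\lambda_iJ_i$ for some $\lambda\in\TT^I$. As $v^*v-1$ is compact, also $v^*J_i\approx\overline{\lambda_i}J_i$. Therefore
$$vU_fv^*J_i\,\approx\,\lambda_{f(i)}\overline{\lambda_i}\,J_{f(i)}$$
for every $f\in\Sigma$. This says that $c(\Ad\dot v)=\partial\lambda$.
\end{proof}

Together with Section~\ref{sec:tree}, this proves the Main Theorem.

\section{Some consequences, and a question about the shift}\label{sec:cor}

\begin{corollary}
Assume \ch. Then $\Out(\Q)$ has exactly $2^{2^{\cc}}$ normal subgroups. It is not generated by its commutators and its elements of finite order, even together with fewer than $2^{\cc}$ further conjugacy classes.
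\end{corollary}
\begin{proof}
By the Main Theorem, $\Out(\Q)$ maps onto a rational vector space of dimension $2^{\cc}$. This space has $2^{2^{\cc}}$ subgroups, which is the largest possible number because $|\Out(\Q)|\leq2^{\cc}$. The map kills commutators and elements of finite order, and it is constant on conjugacy classes.
\end{proof}

The next corollary may be compared with Brian's theorem on $\sigma$ and $\sigma^{-1}$.

\begin{corollary}
Assume \ch. There is a locally inner automorphism $\alpha$ of $\Q$ whose powers $\alpha^n$, for $n\in\Z$, are pairwise non-conjugate in $\Out(\Q)$. In particular, $\alpha$ is not conjugate to $\alpha^{-1}$, even modulo inner automorphisms.
\end{corollary}
\begin{proof}
In the proof of the Main Theorem, take any $\alpha_x$ whose image in the torsion-free abelian group $A$ is nonzero.
\end{proof}

Let $\mathcal D\subseteq\B(H)$ be the algebra of operators that are block diagonal for the coarser decomposition of $H$ into the spaces $\bigoplus_{i\in I_p}\CC^{d_i}$. The outer automorphisms built from diagonal unitaries in \cite{F1}, using a basis adapted to the blocks, are implemented by a unitary on the image of $\mathcal D$ in $\Q$. Such automorphisms account for only part of $\Out(\Q)$.

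\begin{corollary}
Assume \ch. The automorphisms that are implemented by a unitary on the image of $\mathcal D$ do not normally generate $\Out(\Q)$.
\end{corollary}
\begin{proof}
The algebra $\mathcal D$ contains $\rho(S)$ and every $U_f$. So each of these automorphisms differs by an inner one from some $\beta\in\N$ with $c(\beta)=1$. They therefore lie in the kernel of $\Theta$, which is a proper normal subgroup.
\end{proof}

We end by returning to $\pwf$. Brian \cite[Section 12]{Br} proved that if there is a nontrivial automorphism, then there is one that commutes with $\sigma$, or there is one that is conjugate to $\sigma$. He asked which of these alternatives, if either, must hold. An argument about normal subgroups, independent of the rest of this paper, shows that the second one always does.

Let $\Triv$ be the group of trivial automorphisms of $\pwf$, and let $\Triv_0$ be the subgroup induced by permutations of $\omega$. We use three known facts.
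\begin{itemize}
\item[$\circ$] $\Triv_0$ is normal in $\Triv$, and the quotient is infinite cyclic, generated by $\sigma$ \cite{vD}.
\item[$\circ$] $\Triv_0$, which is the symmetric group of $\omega$ modulo the finitary permutations, is simple \cite{SU}.
\item[$\circ$] Every automorphism of the group $\Triv_0$ is conjugation by a member of $\Triv$ \cite{ACM}.
\end{itemize}

\begin{theorem}
If $\pwf$ has a nontrivial automorphism, then it has a nontrivial automorphism that is conjugate to $\sigma$.
\end{theorem}
\begin{proof}
First we check that only the identity commutes with all of $\Triv_0$. If $\psi$ is not the identity, there is a nonzero $b\in\pwf$ with $\psi(b)\wedge b=0$. Choose $g\in\Triv_0$ that moves some element below $b$ and fixes every element disjoint from $b$. Then $\psi g\psi^{-1}$ fixes every element below $b$, so it is not equal to $g$.

Now suppose that every conjugate of $\sigma$ is trivial. These conjugates generate a normal subgroup $M$ of $\Aut(\pwf)$ with $M\subseteq\Triv$. By the previous paragraph, $M$ contains a commutator $[\sigma,g]\neq1$ with $g\in\Triv_0$, and this commutator lies in $\Triv_0$. By simplicity $M\supseteq\Triv_0$, and since $\sigma\in M$ we get $M=\Triv$. So $\Triv$ is normal in $\Aut(\pwf)$, and hence so is its commutator subgroup $\Triv_0$.

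Let $\phi$ be any automorphism of $\pwf$. Conjugation by $\phi$ is an automorphism of $\Triv_0$, so it agrees with conjugation by some $\tau\in\Triv$. Then $\tau^{-1}\phi$ commutes with all of $\Triv_0$, and therefore $\phi=\tau$. Thus every automorphism is trivial.
\end{proof}

This argument says nothing about Brian's first alternative.

\end{document}
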